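# A Tail-Geometric Approach to Common-Value Auctions and Ordinal Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that two bids identify the separable mineral-rights auction model, with no restriction on the form of the bid function. The result follows from a version of Kotlarski's lemma in which each measurement is observed only through an unknown increasing transformation. We hold one measurement fixed and send the other to the top of its support. The gap then diverges on every admissible scale and forces the two errors into opposite tails, where log-probabilities are asymptotically affine in the true scale. A ratio of observed log-probabilities therefore recovers the transformation at every point. The common component may have any nondegenerate distribution. The errors must have regular light tails, a class that includes the normal, and examples show that some such condition is necessary. The transformation is also identified from any two order statistics.

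## 1 Introduction

In the mineral-rights model (Wilson 1977; Milgrom and Weber 1982), bidders compete for an object with one unknown value, and each sees a noisy signal of it. It is the standard model of the winner's curse. The researcher observes neither the value nor the signals. She observes bids, which are an unknown increasing function of the signals.

Laffont and Vuong (1996) showed that common-value models are not identified from bids without further structure. The natural structure is separability: each signal is a common component plus independent noise, possibly after taking logs. Li, Perrigne and Vuong (2000) obtained identification by adding a second assumption, that the expected value conditional on a tie for the highest signal is log-linear in that signal. This restricts an endogenous object, and it fails even in the lognormal model with three or more bidders. It leaves a basic question: is separability itself enough?

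One would like to apply the lemma of Kotlarski (1967) to two bids, but the lemma needs the scale on which the signals are additive. Since the bid function is unknown, bids reveal only the copula of the signals. Differences of bids do not remove the common component. Worse, different additive models can share a copula, as we show in Section 3.3.

This paper recovers the additive scale from large gaps. The idea comes from Luo (2026), who shows that a large gap between two measurements pushes their errors into opposite tails, where convexity of the tail potentials localizes them. Luo takes the scale as known. We cannot measure gaps, but we can make them large, by fixing one measurement and letting the other approach the top of its support. The first error then lies far in its left tail, where its log-distribution function is nearly linear. The slope is unknown, but it cancels from a ratio. What remains is the true scale.

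We obtain three results. First, two ordinal measurements identify both transformations up to affine maps, whatever the nondegenerate distribution of the common component. Second, they identify all three latent distributions, provided the transformations coincide or the common component is not normal. Third, two bids identify the mineral-rights model, even if the value is an unknown function of the common component. As far as we know, all three results are new.

One strand of the literature identifies or tests common values with additional data. It uses ex post values (Hendricks, Pinkse and Porter 2003), variation in competition (Haile, Hong and Shum 2003; Compiani, Haile and Sant'Anna 2020), or bidder-specific cost shifters (Somaini 2020). Février (2008) instead restricts the signal densities to a particular class. Athey and Haile (2002, 2007) give a general treatment. We use only bids, at a fixed number of bidders.

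A second strand relaxes additivity in measurement models. Hu and Schennach (2008) and D'Haultfœuille and Février (2015) need three measurements. They therefore do not cover two-bidder auctions, or records that contain only two bids. Schennach and Hu (2013) use two measurements, but both errors are additive on the observed scale. Ridder (1990) and Horowitz (1996) identify unknown transformations through observed covariates. Related latent-scale models appear in post-nonlinear source separation (Taleb and Jutten 1999) and factor copulas (Oh and Patton 2017).

The closest results are those of Li, Perrigne and Vuong (2000), whose log-linearity assumption we remove, and Luo (2026), whose conditioning device we adapt. Our argument belongs to the tradition of identification at infinity (Chamberlain 1986; D'Haultfœuille and Maurel 2013), and Abbring and Ridder (2015) also use tail regularity to pin down a transformation. Once the scale is known, the remaining steps are those of Kotlarski (1967), Reiersøl (1950) and Evdokimov and White (2012).

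Our tail condition excludes bounded errors and errors with exponential or heavier tails, and we leave those cases open. We do not treat estimation.

Section 2 presents the model and the intuition. Section 3 states the results, and Section 4 concludes. Full proofs are in the Appendix.

## 2 Setup and Geometric Intuition

The researcher observes the joint distribution of

$$Y_j=g_j(X_j),\qquad X_j=\xi+\eta_j,\qquad j=1,2 .$$

The variables $\xi,\eta_1,\eta_2$ are independent. The distribution $G$ of $\xi$ is nondegenerate and otherwise arbitrary. The error $\eta_j$ has distribution function $F_j$, survival function $\bar F_j$, and a continuous, strictly positive density $f_j$ on $\mathbb R$. Each $g_j:\mathbb R\to\mathbb R$ is continuous, strictly increasing and unknown. Its inverse $h_j$ is defined on the open interval $\mathcal Y_j=g_j(\mathbb R)$, which is the interior of the support of $Y_j$.

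The data do not change if we replace $\xi$ by $\lambda\xi+c$ and $\eta_j$ by $\lambda\eta_j+c_j$, with $\lambda>0$, and adjust $g_j$ accordingly. Identification *up to normalization* means up to these changes.

### 2.1 An Illustration with Normal Components

Let $\xi,\eta_1,\eta_2$ be standard normal. Given $X_1=x$ and $X_2=y$, the common component is $N((x+y)/3,\,1/3)$. For fixed $x$ and large $y$, the errors therefore sit near $-y/3$ and $2y/3$, in opposite tails.

Since $X_1\mid X_2=y$ is $N(y/2,\,3/2)$, its density satisfies

$$\log p(x\mid y)-\log p(0\mid y)=\frac y3\,x-\frac{x^2}{3}.$$

The leading term is linear in $x$. Its coefficient $y/3$ is the slope of the negative log-density of the first error at the distance it has been pushed. The researcher does not know $y$, but the coefficient cancels from the ratio of this expression at two points $x_1$ and $x_2$. That ratio tends to $x_1/x_2$.

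### 2.2 General Idea with Unknown Scales

Probabilities of rectangles are unaffected by increasing transformations, so we work with

$$P(b,w)=\Pr(Y_1\le b,\ Y_2>w).$$

Fix $b_0<b_1<b_2$ in $\mathcal Y_1$. For $w\in\mathcal Y_2$, define

$$Q(w)=\frac{\log P(b_1,w)-\log P(b_0,w)}{\log P(b_2,w)-\log P(b_0,w)},
\qquad
\theta=\frac{h_1(b_1)-h_1(b_0)}{h_1(b_2)-h_1(b_0)} .$$

The function $Q$ is observed. The numbers $\theta$, taken over all triples, determine $h_1$ up to an increasing affine map.

Shift $\xi$ so that $h_1(b_0)=0$, and put $x_i=h_1(b_i)$, so that $\theta=x_1/x_2$. On the latent scale, $P$ becomes

$$S(x,y)=\int F_1(x-t)\,\bar F_2(y-t)\,G(dt).$$

Let $\pi_y$ be the law of $\xi$ given $X_1\le0$ and $X_2>y$. Then

$$\frac{S(x,y)}{S(0,y)}=\int e^{J_x(t)}\,\pi_y(dt),
\qquad
J_x(t)=\log\frac{F_1(x-t)}{F_1(-t)} .\tag{1}$$

If $\xi$ is unbounded above, then $\pi_y$ moves to $+\infty$ as $y$ grows. There $J_x(t)$ is approximately $x\,a(t)$, where $a$ is the tail slope of the first error. If $a(\xi)$ is localized around one value, the logarithm of (1) is nearly proportional to $x$, and $Q$ is close to $\theta$.

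The difficulty is that $G$ is arbitrary. When it has gaps, the conditional law can jump between distant modes, and localization can fail at arbitrarily large $y$. We show that such failures can only lower $Q$, and that they cannot persist.

## 3 Main Results

### 3.1 Identification under Regular Light Tails

For each error density $f$, write $f(\pm z)=\exp\{-U_\pm(z)\}$.

**Assumption 1 (Regular light tails).** There are $z_0>0$ and $\kappa<\infty$ such that each $U\in\{U_+,U_-\}$ is $C^2$ on $[z_0,\infty)$ and satisfies

$$U'(z)\to\infty\quad(z\to\infty),\qquad 0\le zU''(z)\le\kappa\,U'(z)\quad(z\ge z_0).$$

The assumption covers normal densities, finite normal mixtures, and tails proportional to $\exp\{-|z|^\alpha\}$ with $\alpha>1$. The two tails may differ, as may the two errors. Identification statements below compare structures that satisfy Assumption 1.

To localize the tail slope, we average over large gaps with exponential weights. For $\sigma>0$,

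$$\int_{\mathbb R}\sigma e^{\sigma y}S(x,y)\,dy=E[e^{\sigma\eta_2}]\;T(x,\sigma),
\qquad
T(x,\sigma)=\int F_1(x-t)\,e^{\sigma t}\,G(dt).\tag{2}$$

The second error factors out. The weights depend on the unknown scale, so they serve only as a proof device.

**Lemma 1 (Localization of the tail slope).** *Let Assumption 1 hold and let $\xi$ be unbounded above. For every $\varepsilon\in(0,1)$ there are sequences $\sigma_k\to\infty$ and $\alpha_k\to\infty$ such that*

$$(1-\varepsilon)\,x\,\alpha_k\le\log\frac{T(x,\sigma_k)}{T(0,\sigma_k)}\le(1+\varepsilon)\,x\,\alpha_k,\qquad x\in\{x_1,x_2\}.$$

*Proof sketch.* Let $t_\sigma$ be a median of $\xi$ under the tilted law. The slope $a(t_\sigma)$ is $O(\sigma)$. Hence, along a sequence, it changes little when $\sigma$ is multiplied by a factor close to one. At such $\sigma$, a bounded change in $x$ is too weak to move it. See Appendix A.1. ∎

**Theorem 1 (Large-gap formula for the scale).** *Let Assumption 1 hold and let $\xi$ be unbounded above. Then, for all $b_0<b_1<b_2$ in $\mathcal Y_1$,*

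$$\limsup_{w\uparrow\sup\mathcal Y_2}Q(w)=\frac{h_1(b_1)-h_1(b_0)}{h_1(b_2)-h_1(b_0)} .$$

*Proof sketch.* Jensen's inequality in (1) gives $\limsup Q\le\theta$. If $Q$ eventually stayed below some $\theta'<\theta$, Hölder's inequality would carry that bound over to the averages (2), contradicting Lemma 1. See Appendix A.2. ∎

If $\xi$ and both errors have log-concave densities, the upper limit is a limit. Indeed, $S$ is then log-concave in $x$ by Prékopa's theorem, so $Q\ge\theta$.

When $\xi$ is bounded, extreme values of $Y_2$ localize it at the endpoints of its support. This reveals a fixed shift on the latent scale, and iterating the shift carries any triple into the tail. Combining the cases removes all support conditions on $\xi$.

**Theorem 2 (Kotlarski's lemma for ordinal measurements).** *Under Assumption 1:*

1. *The distribution of $(Y_1,Y_2)$ identifies each of $h_1$ and $h_2$ up to an increasing affine map.*
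2. *Suppose that $\xi$ is not normal, or that the model imposes $g_1=g_2$. Then $g_1$, $g_2$ and the distributions of $\xi,\eta_1,\eta_2$ are identified up to normalization.*

The proof is in Appendix A.3. The exception in part 2 is unavoidable. If all three components are normal, the copula has one parameter, while the model has two variance ratios.

### 3.2 The Mineral-Rights Model

A known number $n\ge2$ of risk-neutral bidders compete in a first-price auction with no binding reserve price. The object is worth $V=u(\xi)$ to each of them, where $u$ is unknown and $E|V|<\infty$. Bidder $j$ observes $X_j=\xi+\eta_j$. The errors are i.i.d., independent of $\xi$, with distribution function $F$ and density $f$. The additive model has $u(t)=t$. The multiplicative model of Li, Perrigne and Vuong (2000) has $u(t)=e^t$.

As in that literature, we assume that the bids are $B_j=\beta(X_j)$ for a symmetric, strictly increasing, differentiable equilibrium strategy $\beta$. Put

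$$k=(n-1)f^2F^{n-2},\qquad \bar v(x)=E\big[V\mid X_1=x,\ \max_{j\ne1}X_j=x\big].$$

The equilibrium first-order condition (Milgrom and Weber 1982) reads

$$\bar v(x)=\beta(x)+\beta'(x)\,\frac{\int f(x-t)F(x-t)^{n-1}G(dt)}{\int k(x-t)\,G(dt)} .\tag{3}$$

**Theorem 3 (Two bids suffice).** *Under Assumption 1, the distribution of $(B_1,B_2)$ identifies $\beta$, $F$ and $G$ up to normalization. Given the normalization, it identifies $u$ almost everywhere with respect to $G$. In particular, it identifies the joint distribution of $(V,B_1,\dots,B_n)$.*

The proof is in Appendix A.4. Earlier work uses (3), together with a functional form for $\bar v$, to find the additive scale. Here the scale comes from the ranks of the bids alone. Equation (3) is then free to identify the value function. For second-price auctions, replace (3) by $\bar v=\beta$; the proof is unchanged.

### 3.3 Extensions

**Order statistics.** Auction records often contain only two ranked bids. Let $Y_j=g(\xi+\eta_j)$ for $j=1,\dots,n$, with i.i.d. errors. Suppose we observe only $(Y_{(r)},Y_{(s)})$, where $n$ and $1\le r<s\le n$ are known.

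**Corollary 1.** *Under Assumption 1, the distribution of $(Y_{(r)},Y_{(s)})$ identifies $g^{-1}$ up to an increasing affine map. If in addition $U_\pm''(z)\to\infty$, it identifies $G$ and $F$ up to normalization, and Theorem 3 holds with any two order statistics of the bids.*

The proof is in Appendix A.6. The added curvature condition is needed only to apply the deconvolution result of Luo (2026) once the scale is known.

**Private versus common values.** Paarsch (1992) asked whether bids can distinguish the two paradigms. Laffont and Vuong (1996) showed that, at a fixed $n$, they cannot in general. Separability changes the answer.

Let $E|\xi|<\infty$, and let bidder $j$ value the object at $\gamma_0+\gamma_1\xi+\gamma_2X_j$, where $\gamma_1,\gamma_2\ge0$ are not both zero. Values are private if $\gamma_1=0$ and common if $\gamma_2=0$. Define

$$m(x)=E\big[\xi\mid X_1=x,\ \max_{j\ne1}X_j=x\big].$$

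**Corollary 2.** *Under Assumption 1, the distribution of $(B_1,B_2)$ identifies the private share $\gamma_2/(\gamma_1+\gamma_2)$ whenever $m$ is not affine. If $\xi$ and the errors are normal, $m$ is affine if and only if $n=2$.*

The proof is in Appendix A.4.

**The role of the tail condition.** Theorem 2 is false without restrictions on the errors. Appendix A.7 gives two examples, both with $g_1=g_2$. In the first, the errors are log-concave, but one tail is exponential and the other doubly exponential. In the second, the tails are light, but their slopes oscillate.

## 4 Conclusion

Large gaps reveal the scale on which a repeated-measurement model is additive. Two ordinal measurements then suffice for Kotlarski's lemma, and two bids suffice for the separable mineral-rights model. Beyond nondegeneracy, the distribution of the common component is unrestricted.

It remains to classify the exceptions among errors with exponential, heavy or bounded tails. It also remains to develop estimators, which need not rely on extreme observations alone.

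## A Proofs

Throughout, $a=U_-'$ is the left-tail slope of $\eta_1$, and $z_0$ is enlarged so that $a>0$ on $[z_0,\infty)$. The proofs of Lemma 1 and Theorem 1 use Assumption 1 only through Lemma A1, which is proved in Section A.5.

### A.1 Proof of Lemma 1

By Lemma A1(iii), $T(x,\sigma)$ is finite. Define the probability measure

$$\nu_\sigma(dt)=\frac{F_1(-t)\,e^{\sigma t}\,G(dt)}{T(0,\sigma)},$$

and let $t_\sigma$ be one of its medians. Then $T(x,\sigma)/T(0,\sigma)=\int e^{J_x}\,d\nu_\sigma$.

*Step 1: the median diverges.* Given $K>0$, choose $K'>K$ with $G([K',K'+1])>0$. Then

$$T(0,\sigma)\ge F_1(-K'-1)\,G([K',K'+1])\,e^{\sigma K'} .$$

Hence $T(0,\sigma)\to\infty$ and $\nu_\sigma((-\infty,K])\le e^{\sigma K}/T(0,\sigma)\to0$. Thus $t_\sigma\to\infty$, and $a(t_\sigma)\to\infty$.

*Step 2: the slope at the median is $O(\sigma)$.* Take $c$ and $t_1\ge z_0$ from Lemma A1(iii), applied with $x=x_2$. The set

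$$R_\sigma=\{t\ge t_1:\ a(t)\ge\sigma/c\}$$

is an upper half-line. On it, $F_1(x-t)e^{\sigma t}\le1$ for every $x\le x_2$. So $R_\sigma$ contributes at most 1 to $T(x,\sigma)$ for such $x$.

In particular, $\nu_\sigma(R_\sigma)<1/2$ for large $\sigma$. Hence $t_\sigma\notin R_\sigma$, which gives $a(t_\sigma)<\sigma/c$.

*Step 3: choice of the sequence.* Fix $\delta\in(0,1)$ and put $\rho=1+\delta$. Suppose that $a(t_{\rho^{i+1}})>\rho^2a(t_{\rho^i})$ for all large $i$. Then $a(t_{\rho^i})$ would grow at least like $\rho^{2i}$, contradicting Step 2. So there is a sequence $\sigma\to\infty$ along which

$$a(t_{\rho\sigma})\le\rho^2\alpha,\qquad\text{where }\alpha=a(t_\sigma).$$

In the remaining steps, $\sigma$ is a large member of this sequence and $x\in\{x_1,x_2\}$.

*Step 4: lower bound.* By Lemma A1(i) and (ii), $J_x(t)\ge(1-\delta)x\alpha$ for all $t\ge t_\sigma$. This half-line has $\nu_\sigma$-probability at least $1/2$. Therefore

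$$T(x,\sigma)\ge\tfrac12\,e^{(1-\delta)x\alpha}\,T(0,\sigma).$$

*Step 5: upper bound.* Put $t^*=t_{\rho\sigma}$. By Lemma A1(i) and (ii), and because $a(t^*)\to\infty$, we have $J_x(t)\le\rho x\,a(t^*)$ for all $t\le t^*$.

For $t>t^*$ outside $R_\sigma$, we have $a(t)<\sigma/c$. Lemma A1(i) and (ii) then give

$$J_x(t)\le\rho x\,a(t)\le\rho x\,a(t^*)+\frac{\rho x\kappa\sigma}{c\,t^*}(t-t^*)\le\rho x\,a(t^*)+\delta\sigma(t-t^*).$$

The last inequality holds because $t^*\to\infty$. Adding the contributions of $R_\sigma$ and of these two regions,

$$T(x,\sigma)\le1+e^{\rho x\,a(t^*)}\Big\{T(0,\sigma)+e^{-\delta\sigma t^*}\,T(0,\rho\sigma)\Big\}.$$

Since $t^*$ is a median of $\nu_{\rho\sigma}$,

$$T(0,\rho\sigma)\le2\int_{t\le t^*}F_1(-t)\,e^{\rho\sigma t}\,G(dt)\le2\,e^{\delta\sigma t^*}\,T(0,\sigma).$$

Using $T(0,\sigma)\ge1$ and Step 3, we obtain

$$T(x,\sigma)\le4\,e^{\rho^3x\alpha}\,T(0,\sigma).$$

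Choose $\delta<\varepsilon$ with $\rho^3<1+\varepsilon$. Since $\alpha\to\infty$, Steps 4 and 5 prove the lemma. ∎

### A.2 Proof of Theorem 1

Write $y=h_2(w)$, so that $w\uparrow\sup\mathcal Y_2$ means $y\to\infty$. Put

$$D_i(y)=\log\frac{S(x_i,y)}{S(0,y)},\qquad i=1,2 .$$

Then $0<D_1<D_2$ and $Q=D_1/D_2$. By Lemma A2, $\pi_y((-\infty,K])\to0$ for every $K$. Since $J_{x_2}(t)\to\infty$, equation (1) gives $D_2(y)\to\infty$.

*Upper bound.* Fix $\varepsilon\in(0,1-\theta)$. By Lemma A1(i), there are $K$ and $C$ such that $J_{x_1}\le(\theta+\varepsilon)J_{x_2}$ on $[K,\infty)$ and $J_{x_1}\le C$ on $(-\infty,K]$. By (1) and Jensen's inequality,

$$e^{D_1(y)}\le e^C+\int e^{(\theta+\varepsilon)J_{x_2}}\,d\pi_y\le e^C+e^{(\theta+\varepsilon)D_2(y)} .$$

Since $D_2\to\infty$, we get $\limsup Q\le\theta+\varepsilon$. Now let $\varepsilon\downarrow0$.

*Lower bound.* Suppose that $\limsup Q<\theta$. Then there are $\theta'\in(0,\theta)$ and $y_0$ such that

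$$S(x_1,y)\le S(0,y)^{1-\theta'}S(x_2,y)^{\theta'},\qquad y\ge y_0 .$$

Let $I(x,\sigma)$ denote the left side of (2). By Fubini's theorem and independence,

$$I(x,\sigma)=E\big[e^{\sigma X_2}\mathbf 1\{X_1\le x\}\big]=E[e^{\sigma\eta_2}]\,T(x,\sigma).$$

This is finite by Lemma A1(iii) and (iv). Multiply the inequality for $S$ by $\sigma e^{\sigma y}$ and integrate over $y\ge y_0$. Hölder's inequality, together with $S\le1$ on $y<y_0$, gives

$$I(x_1,\sigma)\le e^{\sigma y_0}+I(0,\sigma)^{1-\theta'}I(x_2,\sigma)^{\theta'} .$$

Also $I(x_1,\sigma)\ge e^{\sigma(y_0+1)}S(x_1,y_0+1)$. So the term $e^{\sigma y_0}$ is at most $I(x_1,\sigma)/2$ for large $\sigma$. Cancelling $E[e^{\sigma\eta_2}]$, we find

$$\log\frac{T(x_1,\sigma)}{T(0,\sigma)}\le\log2+\theta'\log\frac{T(x_2,\sigma)}{T(0,\sigma)}$$

for all large $\sigma$.

Evaluate this along the sequence of Lemma 1, divide by $\alpha_k$, and let $k\to\infty$. The result is $(1-\varepsilon)x_1\le\theta'(1+\varepsilon)x_2$. For small $\varepsilon$, this contradicts $\theta'<x_1/x_2$. ∎

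### A.3 Proof of Theorem 2

*Part 1.* By symmetry it suffices to treat $h_1$. Let $\xi_*<\xi^*$ be the endpoints of the support of $G$, possibly infinite. Define the observable functions

$$H^+(b)=\lim_{w\uparrow\sup\mathcal Y_2}\Pr(Y_1\le b\mid Y_2>w),
\qquad
H^-(b)=\lim_{w\downarrow\inf\mathcal Y_2}\Pr(Y_1\le b\mid Y_2\le w).$$

By Lemma A2 and its mirror image,

$$H^+(b)=F_1(h_1(b)-\xi^*),\qquad H^-(b)=F_1(h_1(b)-\xi_*),\tag{4}$$

with the conventions $F_1(-\infty)=0$ and $F_1(\infty)=1$. Hence the data reveal whether each endpoint is finite.

If $\xi^*=\infty$, Theorem 1 identifies $\theta$ for every triple. If $\xi_*=-\infty$, apply Theorem 1 to $(-Y_1,-Y_2)$, which follows a model of the same form.

Suppose that both endpoints are finite, and put $\Delta=\xi^*-\xi_*>0$. Both $H^+$ and $H^-$ are increasing bijections from $\mathcal Y_1$ onto $(0,1)$. By (4), the observable map $\tau=(H^-)^{-1}\circ H^+$ satisfies

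$$h_1(\tau(b))=h_1(b)-\Delta .$$

Normalize $h_1(b_0)=0$ as before, and let $\tau^\ell$ be the $\ell$-th iterate of $\tau$. Then

$$\log\frac{H^+(\tau^\ell(b_i))}{H^+(\tau^\ell(b_0))}=J_{x_i}(\xi^*+\ell\Delta),\qquad i=1,2 .$$

By Lemma A1(i), the ratio of these two observable quantities tends to $\theta$ as $\ell\to\infty$.

In every case, $\theta$ is identified for all triples. This determines $h_1$ up to an increasing affine map.

*Part 2.* Mark a second, observationally equivalent structure with tildes. By part 1, $\tilde h_j=\lambda_jh_j+c_j$ with $\lambda_j>0$. Let $\phi,\phi_1,\phi_2$ be the characteristic functions of $\xi,\eta_1,\eta_2$. Then, for all real $s,t$,

$$\tilde\phi(s+t)\,\tilde\phi_1(s)\,\tilde\phi_2(t)=e^{i(c_1s+c_2t)}\,\phi(\lambda_1s+\lambda_2t)\,\phi_1(\lambda_1s)\,\phi_2(\lambda_2t).\tag{5}$$

Near the origin, take continuous logarithms $\Psi=\log\phi$ and $\tilde\Psi=\log\tilde\phi$ that vanish at zero. Equation (5) becomes

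$$\tilde\Psi(s+t)-\Psi(\lambda_1s+\lambda_2t)=p(s)+q(t)\tag{6}$$

for continuous functions $p$ and $q$.

Apply $\partial_s\partial_t(\partial_s-\partial_t)$ to (6) in the sense of distributions. This gives $(\lambda_1-\lambda_2)\Psi'''=0$ near zero. If $\lambda_1\ne\lambda_2$, then $\Psi$ is a polynomial of degree at most two near zero. In that case $\xi$ has the moments of a normal law, and so is normal. If the model imposes $g_1=g_2$, then $\lambda_1=\lambda_2$ directly. Under either hypothesis, therefore, $\lambda_1=\lambda_2=\lambda$.

Now (6) shows that $\tilde\Psi(s)-\Psi(\lambda s)$ is additive and continuous near zero. By Hermitian symmetry it equals $ics$ for some real $c$. Setting $t=0$ or $s=0$ in (5) yields

$$\tilde\phi_j(s)=e^{i(c_j-c)s}\,\phi_j(\lambda s)$$

near zero. By Lemma A1(iv) and its mirror image, the errors have all exponential moments. Both sides are therefore entire, and the equality holds everywhere.

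Finally, the real zeros of $\phi_1$ are isolated. Equation (5) with $t=0$ and continuity then give $\tilde\phi(s)=e^{ics}\phi(\lambda s)$ for all $s$. The two structures differ only by a normalization. ∎

### A.4 Proofs of Theorem 3 and Corollary 2

*Theorem 3.* Apply Theorem 2 with $g_1=g_2=\beta$. This identifies $\beta$, $F$ and $G$ up to normalization. Fix one normalization, which does not affect values or bids. The right side of (3) is then known, so $\bar v$ is identified.

By Bayes' rule,

$$\int k(x-t)\,u(t)\,G(dt)=\bar v(x)\int k(x-t)\,G(dt),\qquad x\in\mathbb R .$$

The left side is the convolution of $k$ with the finite signed measure $u\,dG$, and the right side is known.

Since $f$ is bounded and has all exponential moments, the Fourier transform of $k$ is entire. It is positive at zero, so its real zeros are isolated. Hence the Fourier transform of $u\,dG$ is determined on a dense set, and by continuity everywhere. This identifies $u$ almost everywhere with respect to $G$.

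The law of $(V,B_1,\dots,B_n)$ is determined by $(u,\beta,F,G)$. ∎

*Corollary 2.* Condition (3) now holds with $\bar v$ equal to bidder 1's expected value at a tie. As above, $\beta$, $F$, $G$ and $\bar v$ are identified given a normalization, and so is $m$. Moreover,

$$\bar v(x)=\gamma_0+\gamma_1m(x)+\gamma_2x .$$

If $m$ is not affine, the functions $1$, $m(x)$ and $x$ are linearly independent, so all three coefficients are identified. A change of normalization multiplies $\gamma_1$ and $\gamma_2$ by the same factor. It therefore leaves the private share unchanged.

For the last claim, take $\xi\sim N(0,\omega^2)$ and standard normal errors. Let $p$ be the convolution of $k$ with the density of $\xi$. Differentiating under the integral gives $m=-\omega^2p'/p$.

Thus $m$ is affine if and only if $p$ is proportional to a normal density. By Fourier transformation, this holds if and only if $k$ is. It is true for $n=2$, where $k=f^2$. It is false for $n\ge3$, because $z^{-2}\log k(z)$ tends to $-1$ as $z\to\infty$ and to $-n/2$ as $z\to-\infty$. ∎

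### A.5 Supplementary Lemmas

**Lemma A1 (Tail estimates).** *Under Assumption 1:*

*(i) For each $x>0$, the function $J_x$ is positive and is bounded on every half-line $(-\infty,K]$. Moreover, $J_x(t)/a(t)\to x$ as $t\to\infty$.*

*(ii) The function $a$ is nondecreasing on $[z_0,\infty)$ and tends to infinity. For $t'\ge t\ge z_0$,*

$$a(t')-a(t)\le\kappa\,a(t')\,(t'-t)/t .$$

*(iii) For each $x$, there are $c>0$ and $t_1$ such that $F_1(x-t)\le e^{-c\,t\,a(t)}$ for $t\ge t_1$.*

*(iv) For each $\varepsilon>0$, $\bar F_2(z+\varepsilon)/\bar F_2(z)\to0$ as $z\to\infty$. In particular, $E[e^{\sigma\eta_2}]<\infty$ for all $\sigma>0$.*

*Proof.* Integrating $0\le a'(z)\le\kappa a(z)/z$ gives (ii). It also gives

$$a(t)\le a(t')\le(t'/t)^\kappa\,a(t),\qquad t'\ge t\ge z_0 .\tag{7}$$

For $z\ge z_0$, write

$$\frac{F_1(-z)}{f_1(-z)}=\int_0^\infty e^{-\{U_-(z+t)-U_-(z)\}}\,dt .$$

Convexity bounds this integral on both sides:

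$$\frac{1-e^{-a(z+1)}}{a(z+1)}\le\frac{F_1(-z)}{f_1(-z)}\le\frac1{a(z)} .\tag{8}$$

By (7) and (8), $f_1(-z)/F_1(-z)$ is asymptotic to $a(z)$. Since

$$J_x(t)=\int_{t-x}^t\frac{f_1(-z)}{F_1(-z)}\,dz ,$$

a second use of (7) gives $J_x(t)/a(t)\to x$. For $t\le K$, we have $0<J_x(t)\le-\log F_1(-K)$. This proves (i).

For large $z$, (8) and (7) give

$$-\log F_1(-z)\ge U_-(z)\ge\frac z2\,a(z/2)\ge2^{-\kappa-1}z\,a(z).$$

Taking $z=t-x$ and using (7) proves (iii).

The analogue of (8) for the right tail of $\eta_2$ shows that its hazard rate tends to infinity. This proves (iv). ∎

**Lemma A2 (Escape to the endpoint).** *Let $\omega(t)$ be either $1$ or $F_1(-t)$. Let $\mu_y$ be the probability measure proportional to $\omega(t)\bar F_2(y-t)G(dt)$. Then $\mu_y((-\infty,K])\to0$ as $y\to\infty$, for every $K$ below the upper endpoint of the support of $G$.*

*Proof.* Choose $\varepsilon>0$ and an interval $A=[K+\varepsilon,K']$ with $G(A)>0$. The function $\omega$ is positive, nonincreasing and at most one. Therefore

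$$\mu_y((-\infty,K])\le\frac{\bar F_2(y-K)}{\omega(K')\,G(A)\,\bar F_2(y-K-\varepsilon)} .$$

The right side tends to zero by Lemma A1(iv). ∎

### A.6 Order Statistics

We prove Corollary 1. Put $\ell=n-s+1$, so that $r+\ell\le n$. For $y\ge x$, the event $\{X_{(r)}\le x,\ X_{(s)}>y\}$ occurs exactly when some $r$ measurements are at most $x$ and some $\ell$ others exceed $y$. One choice of these two index sets gives a lower bound, and a union bound gives an upper bound:

$$S^*(x,y)\le\Pr(X_{(r)}\le x,\ X_{(s)}>y)\le3^nS^*(x,y),\tag{9}$$

where

$$S^*(x,y)=\int F(x-t)^r\,\bar F(y-t)^\ell\,G(dt).$$

In the same way, $\Pr(\eta_{(s)}>z)$ lies between $\bar F(z)^\ell$ and $2^n\bar F(z)^\ell$.

The pair $F_1=F^r$, $\bar F_2=\bar F^\ell$ satisfies the conclusions of Lemma A1 with $a$ replaced by $ra$. So Lemma A2 and Theorem 1 apply to $S^*$.

*Unbounded $\xi$.* Suppose that $\xi^*=\infty$. Define $Q$ from $\Pr(Y_{(r)}\le b,\ Y_{(s)}>w)$. By (9), its numerator and denominator differ from those based on $S^*$ by bounded amounts. The denominator diverges and the ratio lies in $[0,1]$. Hence $\limsup Q=\theta$ again.

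Lemma A2 and (9) also give $\Pr(X_{(r)}\le x\mid X_{(s)}>y)\to0$ in this case. The case $\xi_*=-\infty$ follows by reflection.

*Finite endpoints.* Suppose that $\xi^*<\infty$. Condition on $X_{(s)}>y$ and let $y\to\infty$. By Lemma A2, $\xi$ converges to $\xi^*$ in conditional probability.

Since $\bar F(y-t)\to0$ uniformly in $t\le\xi^*$, exactly $\ell$ measurements exceed $y$ with conditional probability tending to one. Given that event and $\xi$, the other $s-1$ errors are i.i.d. from $F$ truncated above at $y-\xi$, which diverges. Therefore

$$\Pr(X_{(r)}\le x\mid X_{(s)}>y)\to\mathcal B_{r,\,s-1}\big(F(x-\xi^*)\big)>0 .$$

Here $\mathcal B_{i,N}$ is the distribution function of the $i$-th smallest of $N$ independent uniform variables. Similarly, if $\xi_*>-\infty$, then as $y\to-\infty$,

$$\Pr(X_{(s)}\le x\mid X_{(r)}\le y)\to\mathcal B_{s-r,\,n-r}\big(F(x-\xi_*)\big)<1 .$$

So the data reveal whether each endpoint is finite. If both are, inverting the known functions $\mathcal B$ gives the two functions in (4), and the argument of Section A.3 applies. In all cases, $g^{-1}$ is identified up to an increasing affine map.

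*Deconvolution.* The law of $(X_{(r)},X_{(s)})$ is now known up to normalization. We use Theorem 2 and Corollary 1 of Luo (2026), which state the following. Suppose that the errors are i.i.d. with mean zero and a continuous, strictly positive density. Suppose also that $U_\pm$ are eventually $C^2$, strictly increasing and convex, with $U_\pm''\to\infty$. Then, for known $n,r,s$, the law of $(X_{(r)},X_{(s)})$ identifies $G$ and $F$.

These hypotheses hold under the added curvature condition, after centering the errors. The proof of Theorem 3 then goes through unchanged. ∎

### A.7 Details of the Counterexamples

**Log-concave errors.** Fix $\vartheta>0$ and put $p=1-e^{-\vartheta}$. Let $\Pr(W=i)=p^i/(i\vartheta)$ for $i\ge1$. Its Laplace transform is

$$\psi(t)=-\vartheta^{-1}\log(1-pe^{-t}).$$

Let $E_1,E_2$ be standard exponential variables, independent of each other and of $W$. Set $\xi=\log W$ and $\eta_j=-\log E_j$. Then

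$$\Pr(X_1\le x_1,\ X_2\le x_2)=\psi(e^{-x_1}+e^{-x_2}),$$

so $(X_1,X_2)$ has the Frank copula

$$C(u_1,u_2)=-\frac1\vartheta\log\Big\{1-\frac{(1-e^{-\vartheta u_1})(1-e^{-\vartheta u_2})}{p}\Big\}.$$

This copula satisfies $C(u_1,u_2)=u_1+u_2-1+C(1-u_1,1-u_2)$ (Frank 1979). Hence $(-X_1,-X_2)$ has the same copula as $(X_1,X_2)$. Matching the marginals gives a continuous, strictly increasing $g$ such that $(g(-X_1),g(-X_2))$ has the law of $(X_1,X_2)$.

The structures based on $(\xi,\eta_j)$ and on $(-\xi,-\eta_j)$ are thus observationally equivalent, and both have log-concave errors. They are not normalizations of each other, because $\xi$ is unbounded above and $-\xi$ is not.

**Oscillating tail slopes.** Let $\xi$ be integer-valued and let the errors be standard normal. Put $\varphi(x)=x+\epsilon\sin(2\pi x)$, with $0<\epsilon<1/(2\pi)$. Then

$$\varphi(\xi+\eta_j)=\xi+\varphi(\eta_j).$$

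So errors $\eta_j$ with transformation $\varphi$ generate the same data as errors $\varphi(\eta_j)$ with the identity transformation. The errors $\varphi(\eta_j)$ have Gaussian decay, but they violate the bound $0\le zU''\le\kappa U'$.
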